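\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\En}{\mathcal E}
\newcommand{\cp}{\operatorname{cap}_{p,\beta}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hardy--Sobolev inequalities and quasiadditivity]
{Hardy--Sobolev inequalities and quasiadditivity of capacity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ihnatsyeva, Lehrb\"ack and V\"ah\"akangas characterized weighted Hardy--Sobolev
inequalities in metric spaces by quasiadditivity of a weighted capacity, together with a lower
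bound for the capacities of Whitney balls. We give a short proof of their theorem.
The capacity is tested with the maximum of a truncation of a function and finitely many of its
localized oscillations, so that discrete convolutions, maximal operators and Harnack inequalities
are not needed. The proof works under a weaker Poincar\'e assumption and includes $p=1$.
\end{abstract}

\subjclass[2020]{26D10, 31C15, 31E05}

\maketitle

\section{Introduction}

Fix $1\le p\le q<\infty$ and $\beta\in\R$, and let $\delta(x)$ be the distance from $x$ to the
complement of an open set $\Omega\subsetneq\R^n$. The $(q,p,\beta)$-Hardy--Sobolev inequality
in $\Omega$ is the estimate
\begin{equation}\label{e.hs_intro}
\biggl(\int_\Omega |u|^q\,\delta^{\frac qp(n-p+\beta)-n}\,dx\biggr)^{1/q}
\le C\biggl(\int_\Omega|\nabla u|^p\,\delta^\beta\,dx\biggr)^{1/p},
\qquad u\in C_0^\infty(\Omega).
\end{equation}
The associated capacity $\cp(E,\Omega)$ of a set $E\Subset\Omega$ is the infimum of
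$\int_\Omega|\nabla u|^p\delta^\beta\,dx$ over quasicontinuous $u\in W^{1,p}(\R^n)$ that are
compactly supported in $\Omega$ and at least $1$ on $E$.

Ihnatsyeva, Lehrb\"ack and V\"ah\"akangas \cite[Theorem~5.2]{ILV} proved that the validity of such
an inequality can be read off from the capacities of finite unions of Whitney balls. Their result
holds in metric spaces with a doubling measure and a Poincar\'e inequality. The purpose of this
note is to give a simpler proof in the same generality, see Theorem~\ref{t.main}.
In $\R^n$ we obtain the following statement.

\begin{thm}\label{t.intro}
Let $1\le p<n$, $p\le q\le\frac{np}{n-p}$, $\beta\in\R$ and $0<c<1/2$. Suppose that the balls
$B_i=B(x_i,c\delta(x_i))$, $x_i\in\Omega$, cover an open set $\Omega\subsetneq\R^n$ with bounded
overlap. Then \eqref{e.hs_intro} holds if and only if there are $C_1,C_2>0$ such that
\[
\sum_i\cp(E\cap B_i,\Omega)^{q/p}\le C_1\cp(E,\Omega)^{q/p}\qquad\text{for all }E\Subset\Omega,
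\]
and $\cp(B_i,\Omega)\ge C_2\,\delta(x_i)^{n+\beta-p}$ for all $i$.
\end{thm}

Quasiadditivity with respect to Whitney decompositions was studied for Riesz capacities by
Aikawa~\cite{Aikawa}. Lehrb\"ack and Shanmugalingam~\cite{LS} proved the characterization for
$q=p$ and $\beta=0$ in complete metric spaces. The unweighted Euclidean case with $q\ge p$ is
\cite[Theorem~10.52]{KLV}, and fractional counterparts are found in \cite{DV,HV,LV}.

The difficult direction leads from quasiadditivity to the inequality. A function $u$ with a large
mean value $a_i$ near $B_i$ need not be large at every point of $B_i$, so it cannot serve as a
test function for a union of such balls. In \cite{LS} this is overcome by passing to capacitary
potentials and using the weak Harnack inequality. In \cite{DV,LV} the function is replaced by its
local maximal function. In \cite{ILV} it is replaced by a discrete convolution, built from a
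partition of unity on a second Whitney cover. The gradient of the convolution is bounded by a
local maximal function through a telescoping argument at Lebesgue points, and a weighted maximal
theorem completes the estimate.

Our observation is that $u$ does not have to be regularized. At each point of $B_i$, either $u$
or $|u-a_i|$ is large. Hence, with cut-off functions $\varphi_i$, the maximum of a truncation of
$u$ and of the functions $\varphi_i|u-a_i|$ is already a test function. The energy of a maximum is
at most the sum of the energies, and this sum is controlled by the Poincar\'e inequality.
Since the maximal function theorem is not invoked, we can allow $p=1$, and a $(1,p)$-Poincar\'e
inequality suffices where \cite{ILV} assumes a $(1,s)$-Poincar\'e inequality with $s<p$.

The other ingredients are known. Truncation at dyadic levels is due to Maz'ya~\cite{Mazya}.
Treating the mean values on Whitney balls separately from the oscillations follows
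\cite[Proposition~3.2]{LS} and \cite{ILV}. Products of a cut-off function with $u-a_i$ are
familiar from the proof of Maz'ya's capacitary Poincar\'e inequality, and they also occur in
gradient estimates for discrete convolutions \cite{AK,ILV}. For the easy direction we repeat the
cut-off argument of \cite{DV,ILV}. The only results quoted in the proof of Theorem~\ref{t.main} are
the basic calculus of upper gradients and the Sobolev--Poincar\'e inequality on balls, both of
which are used in \cite{ILV} as well.

Section~\ref{s.prelim} states these results and fixes the setting. Section~\ref{s.cap} defines
the inequality and the capacity, and Section~\ref{s.local} gives two estimates for cut-off
functions. The characterization is proved in Section~\ref{s.main}, and Section~\ref{s.special}
treats special cases. The letter $C$ stands for constants that depend only on the parameters and
constants in the hypotheses, and $A\simeq B$ means $C^{-1}A\le B\le CA$.

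\section{Preliminaries}\label{s.prelim}

\subsection{Doubling measures}
Throughout, $(X,d)$ is a metric space, not necessarily complete, and $\mu$ is a Borel measure with
$0<\mu(2B)\le C_\mu\,\mu(B)<\infty$ for every open ball $B$. Here $tB(x,r)=B(x,tr)$.
We let $Q>0$ be any exponent for which
\begin{equation}\label{e.Q}
\mu(B(x,R))\le C(R/r)^Q\mu(B(y,r)),\qquad y\in B(x,R),\quad 0<r\le R<\diam X.
\end{equation}
We fix an open set $\Omega\subsetneq X$ and put $\delta(x)=\dist(x,X\setminus\Omega)$.
The notation $E\Subset\Omega$ means that $E$ is bounded and $\inf_E\delta>0$.

\subsection{Newtonian functions and their upper gradients}
Let $1\le p<\infty$. A measurable function $g\ge0$ is a \emph{$p$-weak upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for all curves $\gamma$ outside a family of $p$-modulus zero,
where $x,y$ are the endpoints of $\gamma$. The space $N^{1,p}(X)$ consists of the everywhere
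defined functions in $L^p(X)$ having such a gradient in $L^p(X)$. Among these gradients there is
an almost everywhere smallest one, denoted by $g_u$. We write $u\in N^{1,p}_c(\Omega)$ if in
addition $\{u\ne0\}\Subset\Omega$.

We use the following standard rules from \cite[Chapters~1 and~2]{BB}. If $u,v\in N^{1,p}(X)$ and
$0\le s<t<\infty$, then $|u|$, $\max\{u,v\}$ and the truncation $T_s^tu=\min\{(u-s)_+,t-s\}$
belong to $N^{1,p}(X)$, and almost everywhere
\begin{equation}\label{e.lattice}
g_{|u|}\le g_u,\qquad g_{\max\{u,v\}}\le\max\{g_u,g_v\},\qquad
g_{T_s^tu}\le g_u\,\chi_{\{s<u<t\}}.
\end{equation}
If moreover $u$ is bounded, $a\in\R$, and $\varphi$ is $K$-Lipschitz with
$0\le\varphi\le\chi_B$ for a ball $B$, then $\varphi|u-a|\in N^{1,p}(X)$, and the product rule
gives, almost everywhere,
\begin{equation}\label{e.product}
g_{\varphi|u-a|}\le\bigl(g_u+K|u-a|\bigr)\chi_B .
\end{equation}

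\subsection{Poincar\'e inequalities}
Write $u_B=\fint_Bu\,d\mu$ for the mean value of $u$ over $B$. The space $X$ supports a
\emph{$(q,p)$-Poincar\'e inequality} with dilation constant $\tau\ge1$ if
\begin{equation}\label{e.poincare}
\biggl(\fint_B|u-u_B|^q\,d\mu\biggr)^{1/q}\le Cr\biggl(\fint_{\tau B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
whenever $B$ is a ball of radius $r$, $u$ is integrable on balls, and $g$ is a $p$-weak upper
gradient of $u$. We recall the Sobolev--Poincar\'e inequality, see \cite[Theorem~4.21]{BB} and
also \cite{HK}.

\begin{thm}\label{t.sp}
If $1\le p<Q$ and $X$ supports a $(1,p)$-Poincar\'e inequality with dilation constant $\lambda$,
then $X$ supports a $(q,p)$-Poincar\'e inequality with dilation constant $2\lambda$ for every
$1\le q\le\frac{Qp}{Q-p}$.
\end{thm}

For $p\ge Q$ the conclusion holds for all finite $q$, because \eqref{e.Q} then remains true with
$Q$ replaced by any number greater than $p$.

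\subsection{Whitney covers}
For $0<c<1/2$, a \emph{Whitney cover} $\W_c(\Omega)=\{B_i:i\in\N\}$ is a family of balls
$B_i=B(x_i,r_i)$ with $x_i\in\Omega$ and $r_i=c\delta(x_i)$, such that
$1\le\sum_i\chi_{B_i}\le M$ in $\Omega$ for some constant $M$. From now on such a cover is fixed.
Its usual properties are as follows.

\begin{lemma}\label{l.whitney}
Let $1\le L<1/c$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $LB_i\Subset\Omega$. If $x\in LB_i$, then $\delta(x)\simeq r_i$ and
$\mu(B(x,\delta(x)))\simeq\mu(B_i)$.
\item Each $E\Subset\Omega$ meets only finitely many of the balls $LB_i$, and
$\sum_i\chi_{LB_i}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\delta$ is $1$-Lipschitz, $(1/c-L)r_i\le\delta\le(1/c+L)r_i$ in $LB_i$. This and doubling
give (a). For (b), let $x\in E$, $\rho=\inf_E\delta$ and $R=\diam E+\sup_E\delta$. If $LB_i$
meets $E$, then by (a) we have $r_i\ge\rho/C$ and $B_i\subset B:=B(x,CR)$. By doubling,
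$\mu(B)\le N\mu(B_i)$, where $N$ depends only on $R/\rho$, $c$, $L$ and $C_\mu$. Since
$\sum_i\chi_{B_i}\le M$, there are at most $MN$ such indices $i$. When $E$ is a single point,
$R/\rho=1$, which gives the uniform bound for the overlap.
\end{proof}

\section{Hardy--Sobolev inequality and weighted capacity}\label{s.cap}

In the rest of the paper, $1\le p\le q<\infty$ and $\beta\in\R$. Define two measures on $\Omega$ by
\[
d\sigma(x)=\delta(x)^\beta\,d\mu(x),\qquad
d\nu(x)=\frac{\mu(B(x,\delta(x)))^{\frac{q-p}p}}{\delta(x)^{\frac qp(p-\beta)}}\,d\mu(x),
\]
and let $\En(u)=\int_\Omega g_u^p\,d\sigma$ be the \emph{energy} of $u$. The
\emph{$(q,p,\beta)$-Hardy--Sobolev inequality} holds in $\Omega$ if
\begin{equation}\label{e.hs}
\int_\Omega|u|^q\,d\nu\le C\,\En(u)^{q/p}\qquad\text{for all }u\in N^{1,p}_c(\Omega).
\end{equation}
A \emph{test function} for $E\Subset\Omega$ is a function $u\in N^{1,p}_c(\Omega)$ with $u\ge1$
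everywhere on $E$, and $\cp(E,\Omega)$ is the infimum of $\En(u)$ over all test functions.
By the minimality of $g_u$, these definitions agree with those in \cite{ILV}.
By \eqref{e.lattice}, we may restrict the infimum to test functions with $0\le u\le1$.

Near a Whitney ball, both $\nu$ and $\sigma$ are comparable to constant multiples of $\mu$.
More precisely, put
\[
m_i=\mu(B_i)\,r_i^{\beta-p}.
\]
For fixed $1\le L<1/c$, Lemma~\ref{l.whitney}(a) and doubling give, for every measurable $f$,
\begin{equation}\label{e.compare}
\begin{split}
\|f\|_{L^q(LB_i;\nu)}&\simeq m_i^{1/p}\biggl(\fint_{LB_i}|f|^q\,d\mu\biggr)^{1/q},\\
\|f\|_{L^p(LB_i;\sigma)}&\simeq r_i\,m_i^{1/p}\biggl(\fint_{LB_i}|f|^p\,d\mu\biggr)^{1/p}.
\end{split}
\end{equation}
In particular, $\nu(B_i)\simeq m_i^{q/p}$. Local estimates will be added up by means of
\begin{equation}\label{e.sum}
\sum_jt_j^{q/p}\le\Bigl(\sum_jt_j\Bigr)^{q/p},\qquad t_j\ge0.
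\end{equation}

\section{Cut-off functions and local oscillations}\label{s.local}

Let $\varphi_i(x)=\min\{1,(2-d(x,x_i)/r_i)_+\}$. This function is $1/r_i$-Lipschitz and
satisfies $\chi_{B_i}\le\varphi_i\le\chi_{2B_i}$. The next estimate serves for both directions of
the characterization.

\begin{lemma}\label{l.cutoff}
If $u\in N^{1,p}_c(\Omega)$ is bounded and $a\in\R$, then
$\varphi_i|u-a|\in N^{1,p}_c(\Omega)$ and
\[
\En(\varphi_i|u-a|)\le C\int_{2B_i}g_u^p\,d\sigma+C\|u-a\|_{L^q(2B_i;\nu)}^p.
\]
\end{lemma}

\begin{proof}
The function vanishes outside $2B_i\Subset\Omega$. Apply \eqref{e.product} with $K=1/r_i$, and note
that $r_i^{-1}\|u-a\|_{L^p(2B_i;\sigma)}\le C\|u-a\|_{L^q(2B_i;\nu)}$ by \eqref{e.compare} and
H\"older's inequality.
\end{proof}

\begin{lemma}\label{l.osc}
Suppose that $X$ supports a $(q,p)$-Poincar\'e inequality with dilation constant $\tau$, and that
$c<1/(2\tau)$. For a bounded $u\in N^{1,p}_c(\Omega)$, put $a_i=u_{2B_i}$ and
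$w_i=\varphi_i|u-a_i|$. Then
\[
\sum_i\|u-a_i\|_{L^q(2B_i;\nu)}^p\le C\,\En(u)\qquad\text{and}\qquad\sum_i\En(w_i)\le C\,\En(u).
\]
\end{lemma}

\begin{proof}
In view of \eqref{e.compare}, inequality \eqref{e.poincare} for the ball $2B_i$ reads
\[
\|u-a_i\|_{L^q(2B_i;\nu)}^p\le C\int_{2\tau B_i}g_u^p\,d\sigma .
\]
By Lemma~\ref{l.cutoff}, $\En(w_i)$ has an upper bound of the same form. Now sum over $i$, using
Lemma~\ref{l.whitney}(b) with $L=2\tau$.
\end{proof}

\section{Quasiadditivity and Hardy--Sobolev inequalities}\label{s.main}

We begin with the easy direction, which needs no Poincar\'e inequality. The argument is that of
\cite[Lemma~3.2 and Theorem~5.1]{ILV}.

\begin{thm}\label{t.necessary}
If \eqref{e.hs} holds, then there are $C_1,C_2>0$ such that
\begin{align}
\sum_i\cp(E\cap B_i,\Omega)^{q/p}&\le C_1\cp(E,\Omega)^{q/p}
&&\text{for all }E\Subset\Omega,\label{e.qadd}\\
\cp(B_i,\Omega)&\ge C_2\,\mu(B_i)\,r_i^{\beta-p}&&\text{for all }i\in\N.\label{e.lower}
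\end{align}
\end{thm}

\begin{proof}
Each test function $u$ for $B_i$ satisfies $m_i^{q/p}\le C\nu(B_i)\le C\,\En(u)^{q/p}$ by
\eqref{e.hs}. This gives \eqref{e.lower}. If $0\le u\le1$ is a test function for $E$, then
$\varphi_iu$ is a test function for $E\cap B_i$. Lemma~\ref{l.cutoff} with $a=0$,
inequality \eqref{e.sum}, the bounded overlap of the balls $2B_i$, and \eqref{e.hs} give
\[
\sum_i\cp(E\cap B_i,\Omega)^{q/p}
\le C\biggl(\sum_i\int_{2B_i}g_u^p\,d\sigma\biggr)^{q/p}+C\sum_i\int_{2B_i}u^q\,d\nu
\le C\,\En(u)^{q/p}.
\]
The infimum over $u$ yields \eqref{e.qadd}.
\end{proof}

The last assertion of the next theorem contains \cite[Theorem~5.2]{ILV}, where it is assumed
that $1<s<p$ and $c<1/(45\lambda+8)$.

\begin{thm}\label{t.main}
Let $1\le p\le q<\infty$ and $\beta\in\R$. Suppose that $X$ supports a $(q,p)$-Poincar\'e
inequality with dilation constant $\tau$, and that $\W_c(\Omega)=\{B_i:i\in\N\}$ is a Whitney cover
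of an open set $\Omega\subsetneq X$ with $0<c<1/(2\tau)$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $(q,p,\beta)$-Hardy--Sobolev inequality \eqref{e.hs} is valid.
\item The quasiadditivity \eqref{e.qadd} and the lower bound \eqref{e.lower} hold for some
$C_1,C_2>0$.
\item The lower bound \eqref{e.lower} holds for some $C_2>0$, and there is $C_1>0$ such that
\[
\sum_{i\in I}\cp(B_i,\Omega)^{q/p}\le C_1\cp\Bigl(\bigcup_{i\in I}B_i,\Omega\Bigr)^{q/p}
\qquad\text{for all finite }I\subset\N.
\]
\end{enumerate}
In particular, \textup{(i)--(iii)} are equivalent if $X$ supports a $(1,s)$-Poincar\'e inequality
with dilation constant $\lambda$ for some $1\le s\le p$, if $0<c<1/(4\lambda)$, and if
$q\le\frac{Qp}{Q-p}$ in case $p<Q$.
\end{thm}

\begin{proof}
Theorem~\ref{t.necessary} shows that (i) implies (ii), and the choice $E=\bigcup_{i\in I}B_i$
shows that (ii) implies (iii).

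Assume (iii) and let $u\in N^{1,p}_c(\Omega)$. In proving \eqref{e.hs} we may suppose that $u$ is
non-negative and bounded, by \eqref{e.lattice} and monotone convergence applied to
$\min\{|u|,j\}$, $j\to\infty$. Let $a_i=u_{2B_i}$ and $w_i=\varphi_i|u-a_i|$, as in
Lemma~\ref{l.osc}. For $k\in\Z$, set
\[
I_k=\{i:3\cdot2^k\le a_i<6\cdot2^k\},\qquad U_k=\bigcup_{i\in I_k}B_i,\qquad
u_k=\min\{(u-2^k)_+,2^k\}.
\]
The sets $I_k$ partition $\{i:a_i>0\}$, which is finite by Lemma~\ref{l.whitney}(b). Hence
\begin{equation}\label{e.test}
v_k=\max\bigl\{u_k,\ \max_{i\in I_k}w_i\bigr\}
\end{equation}
belongs to $N^{1,p}_c(\Omega)$. Here $v_k=u_k$ if $I_k$ is empty.

Let $i\in I_k$ and $x\in B_i$. If $u(x)\ge2^{k+1}$, then $u_k(x)=2^k$. Otherwise
$w_i(x)=a_i-u(x)>2^k$. Thus $2^{-k}v_k$ is a test function for $U_k$, and \eqref{e.lattice} gives
\[
2^{kp}\cp(U_k,\Omega)\le\En(v_k)\le\int_{\{2^k<u<2^{k+1}\}}g_u^p\,d\sigma+\sum_{i\in I_k}\En(w_i).
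\]
The domains of integration are pairwise disjoint, and so are the sets $I_k$. Summing over $k$ and
using Lemma~\ref{l.osc}, we obtain
\begin{equation}\label{e.key}
\sum_{k\in\Z}2^{kp}\cp(U_k,\Omega)\le\En(u)+\sum_i\En(w_i)\le C\,\En(u).
\end{equation}

Since $\nu(B_i)\simeq m_i^{q/p}$, the two conditions in (iii) give
$\sum_{i\in I_k}\nu(B_i)\le C\cp(U_k,\Omega)^{q/p}$. Using $u\le|u-a_i|+a_i$ on each $B_i$, we
conclude that
\begin{align*}
\int_\Omega u^q\,d\nu
&\le C\sum_i\int_{B_i}|u-a_i|^q\,d\nu+C\sum_{k\in\Z}2^{kq}\sum_{i\in I_k}\nu(B_i)\\
&\le C\sum_i\|u-a_i\|_{L^q(2B_i;\nu)}^q+C\sum_{k\in\Z}\bigl(2^{kp}\cp(U_k,\Omega)\bigr)^{q/p}
\le C\,\En(u)^{q/p}.
\end{align*}
The last step uses \eqref{e.sum}, with Lemma~\ref{l.osc} for the first sum and \eqref{e.key} for
the second. This proves (i).

For the final assertion, recall that a $p$-weak upper gradient is also $s$-weak when $s\le p$.
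By H\"older's inequality, a $(1,s)$-Poincar\'e inequality therefore implies a $(1,p)$-Poincar\'e
inequality with the same $\lambda$. Theorem~\ref{t.sp} and the comment following it allow us to
take $\tau=2\lambda$.
\end{proof}

\begin{remark}
The test function \eqref{e.test} and Lemma~\ref{l.osc} replace all of \cite[Section~4]{ILV}, as
well as the comparison of two Whitney covers in the proof of \cite[Theorem~5.2]{ILV}.
As the truncation is built into \eqref{e.test}, there is also no separate passage through the
Maz'ya type characterization \cite[Theorem~3.1]{ILV}.
\end{remark}

\section{Special cases}\label{s.special}

Suppose that $\mu$ is Ahlfors $Q$-regular, that is, $\mu(B(x,r))\simeq r^Q$ for $x\in X$ and
$0<r<\diam X$. Then
\[
d\nu\simeq\delta^{\frac qp(Q-p+\beta)-Q}\,d\mu\qquad\text{and}\qquad m_i\simeq r_i^{Q+\beta-p},
\]
and Theorem~\ref{t.main} yields \cite[Corollary~6.1]{ILV}.

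In $\R^n$ with Lebesgue measure, the Newtonian functions are the quasicontinuous representatives
of Sobolev functions, and $g_u=|\nabla u|$; see \cite[Chapter~5 and Appendix~A]{BB}. The weights
are bounded above and away from zero on compact subsets of $\Omega$, so \eqref{e.hs_intro} and
\eqref{e.hs} are equivalent by mollification and Fatou's lemma. The classical Sobolev--Poincar\'e
inequality is \eqref{e.poincare} with $\tau=1$. Hence Theorem~\ref{t.main} applies to all
$0<c<1/2$, and Theorem~\ref{t.intro} follows. This contains \cite[Theorem~1.1]{ILV}, which is
stated for $p>1$ and $c<1/53$.

Finally, Koskela~\cite{Koskela} constructed non-complete doubling spaces that support a
$(1,p)$-Poincar\'e inequality, with $p>1$, but no $(1,s)$-Poincar\'e inequality with $s<p$.
Theorem~\ref{t.main} covers these spaces too. For examples showing that neither of the two
conditions in (ii) can be omitted, see \cite[Section~6]{ILV}.

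\end{document}
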